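\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\HP}{Hermite-Pad\'e}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RS}{\mathfrak{R}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\mean}{mean}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Asymptotics of Hermite-Pad\'e determinants and distribution of
non-normal configurations for functions with branch points
(case of arbitrary genus)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider diagonal \HP\ approximation to any number $p$ of functions with
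finitely many branch points in arbitrary position, and we let the point of
interpolation vary. The index $(n,\ldots,n)$ fails to be normal at the zeros of
a block Hankel determinant $\tau_n$. We prove that $n^{-2}\log|\tau_n|$
converges to a function of class $C^2$, and that the zeros of $\tau_n$ have a
limiting density. This density is the Bergman kernel, at the point of
interpolation, of the $(p+1)$-sheeted Riemann surface that governs the \HP\
polynomials. Thus the non-normal configurations fill the region where this
surface has positive genus, and they have density zero where its genus is $0$.
\end{abstract}
\tableofcontents

\section{Introduction}
\subsection{\HP\ determinants and statement of the problem}
Let $f_1,\ldots,f_p$ be holomorphic near a point $\zeta$. Throughout the paper
\[ x=z-\zeta,\qquad f_j(z)=\sum_{k\ge0}f_{j,k}(\zeta)\,x^k . \]
The diagonal \HP\ problem of type II asks for polynomials $P_n\not\equiv0$ and
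$Q_n^{(j)}$ in the variable $1/x$ such that
\begin{equation}\label{eq:HP}
 \deg P_n\le pn,\qquad P_nf_j-Q_n^{(j)}=O(x^{n+1}),\qquad j=1,\ldots,p.
\end{equation}
In the $1/x$-plane this is the usual problem at infinity. The index
$(n,\ldots,n)$ is \emph{normal} if every solution has degree $pn$. This happens
exactly when the \emph{\HP\ determinant}
\begin{equation}\label{eq:tau}
 \tau_n(\zeta)=\det\bigl(f_{j,k+l}(\zeta)\bigr)
\end{equation}
is different from zero. The rows are labelled by $1\le k\le pn$, and the columns
by the pairs $(j,l)$ with $0\le l<n$. Put $f_0=1$ and $N=(p+1)n$. Up to sign,
$\tau_n$ is the Wronskian of the $N$ functions $z^lf_j$ ($0\le j\le p$,
$0\le l<n$), divided by $0!\,1!\cdots(N-1)!$.

We study multivalued functions with finitely many branch points. Moving $\zeta$
amounts to moving the branch points in the $1/x$-plane. So the zeros of $\tau_n$
are the configurations for which \eqref{eq:HP} degenerates. We ask three
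questions.
\begin{itemize}
\item How fast does $\tau_n$ grow?
\item How are the non-normal configurations distributed as $n\to\infty$?
\item What does this distribution have to do with the genus of the Riemann
surface that describes the approximants?
\end{itemize}

\subsection{Short survey of earlier results}
For $p=1$, Stahl \cite{St} described the Pad\'e approximants by a compact set of
minimal capacity. P\'olya's inequality \cite{Po} bounds
$\limsup|\tau_n|^{1/n^2}$ by this capacity. For $p\ge2$, Nuttall \cite{Nu}
conjectured that a $(p+1)$-sheeted Riemann surface takes over the role of the
compact set.

Aptekarev, Kuijlaars and Van Assche \cite{AKV} considered two functions with two
branch points each. They classified positions of the four points for which
Nuttall's surface has genus $0$. For these positions they proved normality for
large $n$ and strong asymptotics, and they left the higher genus and critical
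cases open. Surfaces of higher genus were later computed in \cite{ATV} and
analyzed for symmetric configurations in \cite{AVY}. Weak asymptotics are known
for well separated branch points \cite{Ra}, and for functions meromorphic on a
given $(p+1)$-sheeted surface \cite{KPSC}. In these asymptotic results the
configuration is fixed.

The distribution of the zeros of such determinants has been found in two kinds
of situations. For complete linear systems on a fixed compact surface, the zeros
of the Wronskians are Weierstrass points, and Mumford \cite{Mu} and Neeman
\cite{Ne} showed that they follow the Bergman measure. For particular integrable
families, such as the rational solutions of Painlev\'e II, Riemann-Hilbert
analysis shows that the zeros fill the region of genus one \cite{BM,BB}. We know
of no result for general multivalued functions, even for $p=1$.

\subsection{Objectives, structure and tools of the paper}
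We answer the three questions for all $p$, all positions of the branch points
and all genera, the critical positions included. The main result is
\[ \frac1{N^2}\sum_{\tau_n(\zeta)=0}\delta_\zeta\ \stackrel{*}{\to}\
   B(\zeta)\,dA(\zeta), \]
where $B(\zeta)$ is the Bergman kernel of the Nuttall surface attached to
$\zeta$, and $dA$ is area measure. In contrast with the theorem of Mumford and
Neeman, the surface moves with $\zeta$ and its genus changes. The statements are
in Section~\ref{sec:2}.

In Section~\ref{sec:3} we construct the surface and differentiate it with
respect to $\zeta$. The tool is a harmonic map into a Euclidean building
\cite{GS,KS,BDM}. The idea that such maps and their spectral curves describe
exponential growth rates is taken from the work of Katzarkov, Noll, Pandit and
Simpson \cite{KNPS} on WKB problems. The link between a Robin constant and the
Bergman kernel is classical for a fixed surface \cite{Su}.

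In Section~\ref{sec:4} we treat the determinants. The difficulty is the lower
bound, since $\tau_n$ can vanish. We first estimate rectangular matrices, which
do not degenerate. Then we pass to the square matrix with Jacobi's identity for
Wronskians and an estimate of logarithmic derivatives, as in Nevanlinna theory.

\section{Definitions and statements of the results}\label{sec:2}
\subsection{Class of functions}
Let $A\subset\C$ be finite and $X=\C\setminus A$. Let $\widetilde X$ be the
universal cover of $X$ and $\Gamma$ its deck group. We use the same letter for a
point of $\widetilde X$ and for its projection.

\begin{definition}\label{def:adm}
Holomorphic functions $f_1,\ldots,f_p$ on $\widetilde X$ form an
\emph{admissible system} if the following conditions hold.
\begin{enumerate}
\item[(a)] Let $w$ be a local coordinate centered at a point of
$A\cup\{\infty\}$. For every branch of $f_j$ in a sector of finite opening there
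is a $C$ such that $\log|f_j|\le|w|^{-C}$ for small $|w|$.
\item[(b)] The functions $1,f_1,\ldots,f_p$ are linearly independent over the
field of single-valued meromorphic functions on $X$.
\end{enumerate}
\end{definition}

Condition (a) holds for all solutions of linear differential equations with
rational coefficients. For algebraic functions, (b) means linear independence
over $\C(z)$. From now on the system is admissible, and $\tau_n$ is regarded as
a holomorphic function on $\widetilde X$.

\subsection{Geometry of the problem}
The first statement is preparatory. It specifies the surface that appears in the
main results.

\begin{proposition}\label{prop:surface}
For every $\zeta\in\widetilde X$ there are a compact connected $(p+1)$-sheeted
covering $\RS_\zeta$ of the sphere, an unramified point $\zeta^{(0)}$ over
$\zeta$, and a real function $h$ on $\RS_\zeta$ with these properties.
\begin{enumerate}
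\item $h$ is harmonic off the fiber over $\zeta$, and its sum over each other
fiber is $0$. It equals $p\log|x|+O(1)$ near $\zeta^{(0)}$, and $-\log|x|+O(1)$
near the other points over $\zeta$.
\item $\partial h/\partial z$ takes $p+1$ different values on a generic fiber.
\item Let $h_0$ be the branch of $h$ at $\zeta^{(0)}$. For any solutions of
\eqref{eq:HP} there are constants $c_n$ such that
$\frac1n\log|P_n|-c_n\to-h_0$ in $L^1$ on a disc around $\zeta$.
\end{enumerate}
\end{proposition}

The proof is in Subsections \ref{sec:3.2}--\ref{sec:3.4}. By part 3 the germ
$\partial h_0/\partial z$ is determined by the polynomials. By parts 1 and 2 this
germ determines $\RS_\zeta$ and $h$. We call $\RS_\zeta$ the \emph{Nuttall
surface} at $\zeta$. Whenever the asymptotic theorems of \cite{AKV} apply, it is
the surface of genus $0$ found there.

Let $g(\zeta)$ be the genus of $\RS_\zeta$. Take a basis
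$\omega_1,\ldots,\omega_g$ of holomorphic differentials with
$\frac i2\int\omega_k\wedge\overline{\omega_l}=\delta_{kl}$, and define
\begin{equation}\label{eq:PhiB}
 \Phi(\zeta)=\frac{p+1}2\lim_{z\to\zeta}\bigl(h_0(z)-p\log|x|\bigr),\qquad
 B(\zeta)=\sum_{k=1}^{g}\Bigl|\frac{\omega_k}{dz}(\zeta^{(0)})\Bigr|^2 .
\end{equation}
On a surface of positive genus the holomorphic differentials have no common
zero. Hence $B(\zeta)>0$ if and only if $g(\zeta)\ge1$.

\begin{theorem}\label{thm:var}
The function $\Phi$ is of class $C^2$ on $\widetilde X$, and
\[ \Delta\Phi=2\pi(p+1)^2B . \]
\end{theorem}

The proof is in Subsection \ref{sec:3.5}. The theorem holds also where the genus
changes. So all phase transitions of $\Phi$ are at least of third order.

\subsection{Asymptotics of the determinants and of their zeros}
\begin{theorem}\label{thm:main}
For every admissible system, as $n\to\infty$,
\begin{equation}\label{eq:main1}
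 \frac1{n^2}\log|\tau_n|\to\Phi\qquad\text{in }L^1_{\rm loc}(\widetilde X).
\end{equation}
The zeros of $\tau_n$, counted with multiplicity, satisfy
\begin{equation}\label{eq:main2}
 \frac1{N^2}\sum_{\tau_n(\zeta)=0}\delta_\zeta\ \stackrel{*}{\to}\ B\,dA .
\end{equation}
In particular, every neighborhood of a point with $g\ge1$ contains at least
$cn^2$ zeros for all large $n$, with some $c>0$. A compact set on which $g=0$
contains $o(n^2)$ zeros.
\end{theorem}

The proof is in Section \ref{sec:4}.

\begin{remark}\
\begin{enumerate}
\item Suppose that $1,f_1,\ldots,f_p$ is a basis over $\C(z)$ of the function
field of a $(p+1)$-sheeted surface $\RS$. Then $\RS_\zeta=\RS$ for all $\zeta$
(see the end of Subsection \ref{sec:3.4}), and \eqref{eq:main2} is the law of
Mumford and Neeman.
\item For $p=1$, Stahl's theorem shows that $e^{\Phi(\zeta)}$ is the capacity of
the minimal compact set in the $1/x$-plane. So \eqref{eq:main1} says that
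P\'olya's inequality is an equality in the mean, along the full sequence.
\end{enumerate}
\end{remark}

\subsection{Two pairs of branch points}
Take the model functions $\log\frac{z-a_j}{z-b_j}$, $j=1,2$, of \cite{AKV}, with
interpolation at infinity. Their determinant $T_n$ is a polynomial in
$(a_1,b_1,a_2,b_2)$.

\begin{corollary}\label{cor:logs}
On the set of quadruples of distinct points, $n^{-2}\log|T_n|$ converges in
$L^1_{\rm loc}$ to a plurisubharmonic function. Hence the hypersurfaces
$\{T_n=0\}$, divided by $n^2$, converge as currents. Every neighborhood of a
configuration whose Nuttall surface has positive genus contains non-normal
configurations, for all large $n$.
\end{corollary}

The proof is in Subsection \ref{sec:4.4}. Thus the restriction to genus $0$ in
\cite{AKV} is necessary for normality to hold on an open set of configurations,
even along a subsequence of indices.

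\section{Proof of the geometrical results}\label{sec:3}
\subsection{Norms and harmonic maps}
Let $K$ be the field generated over $\C(z)$ by all $f_j\circ\gamma$,
$\gamma\in\Gamma$. Put $V=K^{p+1}$ and $\bff=(1,f_1,\ldots,f_p)^T$. The vectors
$\bff\circ\gamma$ span $V$. Otherwise their annihilator would be a non-zero
$\Gamma$-invariant subspace. Its reduced echelon basis would be single-valued,
against condition (b).

A \emph{norm} on $V$ is a function $\nu:V\setminus\{0\}\to\mathbb R$, with the
convention $\nu(0)=-\infty$, such that
\[ \nu(cv)=\nu(v)\quad(c\in K^*),\qquad \nu(v+w)\le\max(\nu(v),\nu(w)). \]
The subspaces $\{\nu\le c\}$ form its \emph{flag}. The norm is \emph{diagonal} in
a basis $v_0,\ldots,v_p$ if $\nu(\sum c_iv_i)=\max_{c_i\ne0}\nu(v_i)$. The
numbers $\nu(v_i)$ are then its \emph{values}, and their sum is $\tr\nu$. We use
the following standard facts \cite{KL,Pa}.

Any two norms are diagonal in a common basis. With the metric
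$d(\nu,\hat\nu)^2=\sum(\nu(v_i)-\hat\nu(v_i))^2$ they form a complete CAT(0)
space, which is a Euclidean building. Each apartment consists of the norms
diagonal in one basis. The metric is equivalent to $\sup_v|\nu(v)-\hat\nu(v)|$.
The function $\nu\mapsto\nu(v)$ is convex and $1$-Lipschitz, and the ordered
values are $1$-Lipschitz. A subspace of the flag of $\nu$ belongs to the flags
of all nearby norms. Finally, the values of $\nu$ are $\nu(\bff)$ together with
the values of the quotient norm $\nu'$ on $V/K\bff$.

A map from a plane domain into this space is \emph{harmonic} if it locally
minimizes the energy $\int|\nabla\nu|^2$ of Korevaar and Schoen. We need three
results.
\begin{enumerate}
\item[(H1)] The energy is lower semicontinuous under $L^2$ convergence, and it
is convex under pointwise geodesic interpolation \cite[\S\S1.6, 2.2]{KS}.
\item[(H2)] A harmonic map is locally Lipschitz, with interior bounds that depend
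only on the domain and the energy. The squared distance between two harmonic
maps is subharmonic \cite[\S2.4]{KS}.
\item[(H3)] For a harmonic map from a plane domain into a Euclidean building,
locally finite or not, there is a closed set $S$ of Hausdorff dimension $0$ such
that every point outside $S$ has a neighborhood mapped into one apartment
\cite[Theorem 1.1]{BDM}.
\end{enumerate}
If $\lambda_0\le\cdots\le\lambda_p$ are the values of a map of finite energy,
then
\begin{equation}\label{eq:energy}
 |\nabla\nu|^2=\sum_i|\nabla\lambda_i|^2\qquad\text{a.e.}
\end{equation}
Indeed, on almost every coordinate line, almost every point is a density point
of the set where the same equalities among the $\lambda_i$ hold. Nearby points
of that set have the same flag. So the distance between their norms is the
Euclidean distance between their values.

\subsection{The harmonic map attached to $\zeta$}\label{sec:3.2}
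We call a map $z\mapsto\nu_z$ \emph{equivariant} if
$\nu_{\gamma z}(v)=\nu_z(v\circ\gamma)$. Its values and its energy density are
then functions on $X$.

\begin{proposition}\label{prop:map}
There is an equivariant harmonic map $\nu$ on $\widetilde X\setminus\Gamma\zeta$,
of trace zero, whose energy on $X$ outside any neighborhood of $\zeta$ is finite,
and which has the following form for $0<|x|<r_1$:
\begin{equation}\label{eq:local}
 \nu_z(\bff)=\eta(z)+p\log|x|\ <\ \nu_z(v)=\nu^\circ_z(\bar v)-\log|x|,
 \qquad v\notin K\bff .
\end{equation}
Here $\bar v$ is the class of $v$ in $V/K\bff$. The function $\eta$, and the map
$\nu^\circ$ into the norms on $V/K\bff$, are harmonic in the full disc
$|x|<r_1$. The radius $r_1$, and bounds for $\eta$, $\nu^\circ$ and their
Lipschitz constants, can be chosen locally uniformly in $\zeta$.
\end{proposition}

\begin{proof}
Fix a small disc $D=\{|x|<r_0\}$ around $\zeta$ in $\widetilde X$, and let
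$0<r<r_0/4$. Write $\ell=\nu(\bff)$, and let $\lambda_i'$ be the values of
$\nu'$. On equivariant maps of finite energy consider
\[ \mathcal J(\nu)=\frac12\int_X|\nabla\nu|^2
   +2\pi\mean_{|x|=r}\bigl((p+1)\ell-\tr\nu\bigr). \]
Put $U=\log(\max(|x|,r)/r_0)$, and let $E$ be the energy on $X\setminus D$. By
\eqref{eq:energy} and Green's formula, $\mathcal J$ differs by a constant from
\begin{equation}\label{eq:J}
 \frac E2+\frac12\int_D\Bigl(|\nabla(\ell-pU)|^2
 +\sum_i|\nabla(\lambda_i'+U)|^2\Bigr)
 +2\pi\mean_{\partial D}\bigl((p+1)\ell-\tr\nu\bigr).
\end{equation}
This expression vanishes for the map that is $0$ outside $D$, and that equals
$pU$ on $K^*\bff$ and $-U$ on $V\setminus K\bff$ inside $D$. Subtracting
$\tr\nu/(p+1)$ from $\nu$ does not increase $\mathcal J$. So we may minimize over
maps of trace zero.

\emph{Existence of a minimizer.} Choose $\gamma_0,\ldots,\gamma_p$ such that the
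$\bff\circ\gamma_k$ form a basis. The largest value of $\nu_z$ is
$\max_k\ell(\gamma_kz)$. Since the trace is zero, it is at least
$d(\nu_z,0)/C$. Apply the Poincar\'e and trace inequalities to $\ell$ on a fixed
bounded connected domain in $\widetilde X\setminus\Gamma D$ whose boundary
contains $\partial D$ and the circles $\gamma_k\partial D$. We get
\[ 0\le\mean_{\partial D}d(\nu,0)\le C\mean_{\partial D}\ell+CE^{1/2}. \]
So on the set where \eqref{eq:J} is non-positive, all its terms and
$\mean_{\partial D}d(\nu,0)$ are bounded, independently of $r$. For fixed $r$,
this set is bounded in the complete CAT(0) space of equivariant $L^2$ maps, taken
with respect to spherical area. By (H1), the sublevel sets of $\mathcal J$ are
closed and convex. In a complete CAT(0) space, a decreasing sequence of non-empty
bounded closed convex sets has a common point. Hence a minimizer exists. It is
harmonic off the circle $|x|=r$. By (H2), $d(\nu,0)\le C_1$ on $\partial D$, with
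$C_1$ independent of $r$.

\emph{Two inequalities.} We claim that in $D$
\begin{equation}\label{eq:trunc}
 \ell-pU\le C_1,\qquad \lambda_i'+U\ge-C_1 .
\end{equation}
The norm $v\mapsto\min\bigl(\nu(v),\max(\nu'(\bar v),pU+C_1)\bigr)$ has the same
quotient as $\nu$, while $\ell$ is replaced by $\min(\ell,pU+C_1)$. The norm that
equals $\nu$ on $K\bff$ and $\max(\nu,-U-C_1)$ elsewhere has the same $\ell$,
while $\lambda_i'$ is replaced by $\max(\lambda_i',-U-C_1)$. Both operations are
Lipschitz and change nothing on $\partial D$. Each one strictly decreases
\eqref{eq:J}, unless the corresponding inequality already holds. This proves
\eqref{eq:trunc}.

\emph{Removal of $r$.} Define $r_1$ by $(p+1)\log(r_0/r_1)=2C_1+1$, and take
$r<r_1$. For $|x|\le r_1$, \eqref{eq:trunc} gives $\ell\le\min\lambda_i'-1$. The
norms with $\ell<\min\lambda_i'$ form an open convex set, on which
$\nu\mapsto(\ell,\nu')$ is an isometry onto an open set of pairs. Any competitor
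for the pair $(\ell-pU,\nu'+U)$ in $|x|<r_1$ can be truncated to satisfy
\eqref{eq:trunc} without increase of energy. It then defines a competitor for
$\nu$. So this pair is harmonic. Up to additive constants it is the required pair
$(\eta,\nu^\circ)$, and we redefine $\nu$ in $|x|<r$ by \eqref{eq:local}. All the
constants above are locally uniform in $\zeta$. After halving $r_1$, the last
assertion follows from (H2).
\end{proof}

\subsection{The Riemann surface}
Distances and discs in the next lemma are spherical.

\begin{lemma}\label{lem:cover}
Let $\nu$ be as in Proposition \ref{prop:map}.
\begin{enumerate}
\item There is a pair $(\RS,h)$ with properties 1 and 2 of Proposition
\ref{prop:surface}, such that the values of $\nu_z$ are the values of $h$ over
$z$.
\item There are a finite set $\Sigma\supset A\cup\{\infty,\zeta\}$, a number
$b\ge2$ and a finite list of bases of $V$ with holomorphic entries, with the
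following property for small $\varrho$. Every disc of radius $\varrho^b$ whose
center is at distance at least $\varrho$ from $\Sigma$ has a lift on which $\nu$
is diagonal in a basis $v$ from the list. The values are the branches of $h$, and
the integral of $\log^+\|v\|+\log^+\|v^{-1}\|$ over the disc is at most
$\varrho^{-b}$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Off the set $S$ of (H3), $\nu$ is locally diagonal with harmonic values $h_i$.
The coefficients of
\begin{equation}\label{eq:curve}
 \chi(z,y)=\prod_i\bigl(y-\partial h_i/\partial z\bigr)
\end{equation}
are holomorphic there, and they are locally bounded by (H2). A set of length
zero is removable, so they are holomorphic on $X\setminus\{\zeta\}$. By the
finiteness of the energy and by \eqref{eq:local}, they are rational.

On the compact surface of an irreducible factor of $\chi$, the differential
$y\,dz$ is square integrable away from the fiber over $\zeta$. So it has poles
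only in this fiber. By \eqref{eq:local}, one simple root of $\chi$ is
$p/(2x)+O(1)$ and all the others are $-1/(2x)+O(1)$. The residues add up to zero,
so every factor contains the first root. Hence $\chi$ is irreducible. Let $\RS$
be its surface.

Off $S$ and the zeros of the discriminant, the $h_i$ define a function $h$ on
$\RS$ with $\partial h=y\,dz$. The exceptional set does not disconnect any disc.
So $h$ extends harmonically to all points not over $\zeta$. The statement about
the values follows by continuity.

2. Call $z$ a \emph{wall point} if two values of $\nu_z$ coincide. Near any point
of the sphere, the difference of two branches of $h$ either tends to infinity, or
is a non-constant harmonic function of a root of the local coordinate. So we can
choose $\Sigma$, containing the zeros of the discriminant, such that the wall
points outside $\Sigma$ form finitely many disjoint open analytic arcs, with
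Puiseux expansions at their ends. At distance $\varrho$ from $\Sigma$, different
arcs are separated by a fixed power of $\varrho$.

Off the walls the flag of $\nu_z$ is locally constant. Each arc contains a point
outside $S$, near which $\nu$ is diagonal in one basis. This basis is adapted to
the flags on both sides of the arc. Hence it diagonalizes $\nu$ along the whole
arc and in the adjacent strips.

We take all lifts in the union of a compact set and finitely many sectors at the
points of $A\cup\{\infty\}$. Then only finitely many flags and arcs occur, which
gives the finite list. Scale the entries so that they are polynomials in $z$ and
the $f_j\circ\gamma$. By (a), $\log^+\|v\|\le\varrho^{-C}$ at distance $\varrho$
from $\Sigma$, also in slightly larger sectors. So $\varrho^{-C}-\log|\det v|$ is
a non-negative superharmonic function there, for a larger $C$. Join the given
disc to a fixed disc by a chain of $O(\log1/\varrho)$ discs, each of size
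comparable to its distance from $\Sigma$. At each step the mean of this function
grows by at most a bounded factor. This gives the integral bound.
\end{proof}

We shall also use the dual norm $\nu^*(\omega)=\max_{\omega(v)\ne0}(-\nu(v))$ on
$V^*$. It is diagonal in the dual bases $v_i^*$, with values $-h_i$. Part 2 holds
for it as well, after multiplying the dual bases by $\det v$.

\subsection{Proof of Proposition \ref{prop:surface}}\label{sec:3.4}
Only part 3 remains. Let $u_n=(P_n,Q_n^{(1)},\ldots,Q_n^{(p)})^T$, scaled so that
its largest coefficient has modulus $1$. Pass to a subsequence along which
$\frac1n\log|\omega\cdot u_n|$ converges for the countably many covectors
$\omega$ used below. Each limit $w(\omega)$ is either a subharmonic $L^1_{\rm loc}$
limit or identically $-\infty$. We have $w(c\omega)=w(\omega)$ for $c\in K^*$ and
$w(\omega+\omega')\le\max(w(\omega),w(\omega'))$. Therefore
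\[ \psi=\max_i\bigl(w(v_i^*)+h_i\bigr) \]
does not depend on the diagonalizing basis. It is subharmonic off $\Sigma$ and is
not identically $-\infty$.

Near $\Sigma\setminus\{\zeta\}$ the function $\psi$ is bounded above, because $h$
is bounded. It is also bounded above near $\zeta$. This follows from
\eqref{eq:local}, since $x^{pn}P_n$ and $x^{-n}(P_nf_j-Q_n^{(j)})$ are holomorphic
and at most $C^n$ there. Hence $\psi$ is a constant $c$.

By the maximum principle, each $w(v_i^*)+h_i$ is either identically $c$ or
everywhere less than $c$ on its disc. The alternative does not depend on the
basis. Indeed, off the walls a change of basis multiplies $v_i^*$ by an element
of $K^*$ and adds multiples of covectors $v_k^*$ with $h_k>h_i$, and for these
$w(v_k^*)<c-h_i$. So the points of $\RS$ with equality form a non-empty set that
is open and closed in the complement of the fibers over $\Sigma$. Thus
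$w(v_i^*)=c-h_i$ for all $i$.

Near $\zeta$ take $v_0=\bff$. The first coordinate function on $V$ is $v_0^*$
plus a combination of the other $v_i^*$, and $h_0<h_i$. So
$\frac1n\log|P_n|\to c-h_0$. Taking for $c_n$ the mean of $\frac1n\log|P_n|+h_0$
on a small disc, we get convergence of the full sequence. \qed

\medskip
The argument applies to any map with the properties in Proposition
\ref{prop:map} at the given point $\zeta$. For a basis of the function field of a
$(p+1)$-sheeted surface $\RS$, such a map is explicit. It is diagonal in the
$p+1$ branches of $\bff$, and its values are the branches of the function on
$\RS$ with property 1.

\subsection{Proof of Theorem \ref{thm:var}}\label{sec:3.5}
Fix $\zeta_0$ and let $\zeta=\zeta_0+\varepsilon$. The objects
$\nu,\eta,\RS,h,\Sigma$ belong to $\zeta_0$, and hats mark the objects that
belong to $\zeta$.

\emph{Step 1: Lipschitz dependence.} Put
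\[ \delta=d(\nu,\hat\nu),\qquad
   \delta_0^2=(\eta-\hat\eta)^2+d(\nu^\circ,\hat\nu^\circ)^2 . \]
Fix a small $\rho$. By (H2), $\delta_0^2$ is subharmonic for $|z-\zeta_0|<2\rho$.
The function $\delta^2$ is subharmonic on the part of the sphere where
$|z-\zeta_0|>\rho/2$, since it is bounded near $A\cup\{\infty\}$. On the overlap
$|\delta-\delta_0|\le C|\varepsilon|$.

Let $\delta_*$ be $\delta_0$ for $|z-\zeta_0|<\rho$ and $\delta$ elsewhere. Put
$c=\sup\delta_*$ and $\mathcal E=|\varepsilon|(c+|\varepsilon|)$. By the maximum
principle and the uniform bounds, $c\le C$. A partition of unity gives, for
smooth $\phi\ge0$ on the sphere,
\begin{equation}\label{eq:quasi}
 \int\delta_*^2\,\Delta\phi\ \ge\ \int_{|z-\zeta_0|>2\rho}\phi\,\Delta\delta^2
 -C\mathcal E\|\phi\|_{C^2}.
\end{equation}
Let $D'$ be a fixed disc in $|z-\zeta_0|>2\rho$. Use \eqref{eq:quasi} with
$\Delta\phi$ equal to the difference of two smooth probability densities. The
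first is supported in $D'$. The second is radial around an arbitrary point, with
a fixed small radius. By the submean inequality,
\begin{equation}\label{eq:c}
 c^2\le\sup_{D'}\delta^2+C\mathcal E .
\end{equation}

Off the walls of both maps, the two flags are locally constant. So there is
locally a common diagonalizing basis, and for some permutation $\varsigma$
\[ \delta^2=\sum_i(h_i-\hat h_{\varsigma(i)})^2,\qquad
   \Delta\delta^2=2\sum_i|\nabla(h_i-\hat h_{\varsigma(i)})|^2 . \]
By \eqref{eq:quasi} with $\phi=1$, the integral of the last sum over
$|z-\zeta_0|>2\rho$ is at most $C\mathcal E$, which tends to $0$. Since $\rho$ is
arbitrary, the holomorphic coefficients of $\hat\chi$ converge to those of $\chi$,
locally uniformly on $X\setminus\{\zeta_0\}$.

Remove small discs around the points of $\Sigma$ from the sphere, and let
$\RS'\subset\RS$ be the connected surface over the rest. Take $2\rho$ smaller than
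the radius removed at $\zeta_0$. For small $\varepsilon$, matching nearest roots
identifies $\RS'$ with a part of $\hat\RS$, and
$\int_{\RS'}|\nabla(\hat h-h)|^2\le C\mathcal E$. The function $\hat h-h$ has sum
zero on each fiber. So the Poincar\'e inequality gives
\begin{equation}\label{eq:L2}
 \int_{\RS'}|\hat h-h|^2\le C\mathcal E .
\end{equation}
Choose a closed disc $D'$ under the interior of $\RS'$, off the walls of $\nu$.
For small $\varepsilon$ it is off the walls of $\hat\nu$ too. The permutation
$\varsigma$ is constant on $D'$, and it is the identity because the gradients are
close. Now \eqref{eq:L2} and \eqref{eq:c} give $c^2\le C\mathcal E$, that is,
\begin{equation}\label{eq:lip}
 c\le C|\varepsilon| .
\end{equation}

\emph{Step 2: comparison with the fixed surface.} Let $H(\cdot,\zeta)$ be the
function on the \emph{fixed} surface $\RS$ that has property 1 for the point
$\zeta^{(0)}$ near $\zeta_0^{(0)}$. Green's formula gives
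$H(z^{(0)},\zeta)=H(\zeta^{(0)},z)$. So
\[ \eta^0(z,\zeta)=H(z^{(0)},\zeta)-p\log|z-\zeta| \]
is symmetric, and it is real analytic near $(\zeta_0,\zeta_0)$.

By \eqref{eq:L2} and \eqref{eq:lip}, the harmonic functions
$(\hat h-H(\cdot,\zeta))/|\varepsilon|$ form a normal family off the fibers over
$\Sigma$. Any limit is bounded. Indeed, off the walls the ordered values differ by
at most $\delta$, and near $\zeta_0$ they differ by at most $\delta_0$ once the
logarithmic terms are removed. So the limit extends harmonically to $\RS$. It is
constant, and it is zero because its fiber sums vanish. By the maximum principle,
\[ \hat\eta(z)=\eta^0(z,\zeta)+o(|\varepsilon|)\qquad
   \text{uniformly for $z$ near }\zeta_0 . \]

Put $\alpha(\zeta)=\hat\eta(\zeta)$ and $\beta(\zeta)=\partial_z\hat\eta(\zeta)$,
so that $\Phi=\frac{p+1}2\alpha$. We conclude that $\alpha$ and $\beta$ are
differentiable at $\zeta_0$. Using the symmetry of $\eta^0$, we find
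\begin{equation}\label{eq:der}
 \partial\alpha=2\beta,\qquad
 \partial\beta=(\partial_z^2+\partial_z\partial_\zeta)\eta^0,\qquad
 \bar\partial\beta=\partial_z\partial_{\bar\zeta}\eta^0 .
\end{equation}

\emph{Step 3: the Bergman kernel.} Now let $x=z-\zeta_0$. Comparing singularities,
we see that $\partial_\zeta H=\frac1{2x}-\frac{p+1}2\kappa$ at $\zeta=\zeta_0$.
Here $\kappa$ is a complex harmonic function on $\RS$ whose only singularity is
$1/x$ at $\zeta_0^{(0)}$. Therefore
\[ \partial_\zeta\eta^0=-\tfrac{p+1}2\,(\kappa-1/x). \]
The form $\bar\partial\kappa$ is antiholomorphic on $\RS$. For every holomorphic
differential $\omega$, Stokes' theorem gives
\[ \int\frac{\omega}{dz}\,\partial_{\bar z}\kappa\;dA
   =-\pi\,\frac{\omega}{dz}(\zeta_0^{(0)}). \]
Expanding $\bar\partial\kappa$ in the $\overline{\omega_k}$, we get
$\partial_{\bar z}\kappa(\zeta_0^{(0)})=-\pi B(\zeta_0)$. By \eqref{eq:der},
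$\partial\bar\partial\alpha=(p+1)\pi B$. This is the formula of the theorem.

It remains to show that the derivatives in \eqref{eq:der} are continuous in
$\zeta_0$. It is enough to show this for $d\kappa$ near the pole. Let $\xi$ be a
cutoff function on the sheet of $\zeta^{(0)}$, supported in $|x|<r_1$ and equal
to $1$ for $|x|<r_1/2$. Then $u=\kappa-\xi/x$ is smooth, and $\bar\partial u$ is
orthogonal to the antiholomorphic form
$\bar\partial\kappa=\bar\partial u+\bar\partial\xi/x$. Hence
$\|\partial u\|_2=\|\bar\partial u\|_2\le\|\bar\partial\xi/x\|_2\le C$, locally
uniformly in $\zeta$. By Step 1, as $\zeta\to\zeta_0$, every limit of the forms
$d\hat\kappa$ is an exact harmonic form on $\RS$ minus a finite set. It has the
singularity of $d\kappa$, and finite energy away from it. So it equals
$d\kappa$. \qed

\section{Asymptotic analysis of the determinants}\label{sec:4}
Throughout this section
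\[ \theta=\lceil n(\log n)^{-2/3}\rceil,\qquad s=(p+1)\theta,\qquad
   L=\log\log n . \]
The exponent $2/3$ is chosen so that $n/\log n=o(\theta)$ and
$s^2\log n=o(n^2)$. In the first two subsections $\zeta$ is fixed, and constants
may depend on it.

\subsection{A quantitative maximum principle}
The elements of $K$ that are holomorphic at a given point form a discrete
valuation ring. So every flag has an adapted basis that is holomorphic and
invertible at that point. Put $v_0=\bff$. Choose $v_1,\ldots,v_p$, with first
coordinate $0$ and holomorphic at $\zeta$, whose classes diagonalize
$\nu^\circ_\zeta$. We can arrange that $\det v(\zeta)=1$. Put
\[ \alpha_0=\eta(\zeta),\quad\sigma_0=p,\qquad
   \alpha_i=\nu^\circ_\zeta(\bar v_i),\quad\sigma_i=-1\quad(i\ge1). \]
Then $\sum\alpha_i=0$ and $\Phi(\zeta)=\frac{p+1}2\alpha_0$. By \eqref{eq:local}
and (H2), $\nu_z$ is within $C|x|$ of the \emph{model norm}, which is diagonal in
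this basis with values $\sigma_i\log|x|+\alpha_i$.

\begin{lemma}\label{lem:mp}
Let $q\ne0$ be a row of $p+1$ polynomials in $1/x$, and let $0\le t\le2n$. Write
$q\cdot v_i=\sum_ky_{i,k}x^k$, and put
\[ Y_{i,k}=|y_{i,k}|e^{-t\alpha_i},\qquad e_{i,k}=k-t\sigma_i . \]
Call $(i,k)$ \emph{slow} if $e_{i,k}<\theta$. There is an $n_0$, independent of
$q$ and $t$, such that for $n\ge n_0$ and all $(i,k)$
\begin{equation}\label{eq:mp}
 Y_{i,k}\le\max_{(i',k')\ \mathrm{slow}}Y_{i',k'}
 \exp\bigl(\theta+2L|e_{i,k}|+2L|e_{i',k'}|\bigr).
\end{equation}
The same holds for a column $u$, with $v_i^*\cdot u$ in place of $q\cdot v_i$ and
with $-\alpha_i,-\sigma_i$ in place of $\alpha_i,\sigma_i$.
\end{lemma}

\begin{proof}
We treat rows. For columns one uses $\nu^*$ in the same way. Let
$F_c(z)\subset\C^{p+1}$ be the space of values at $z$ of those $v\in V$ that are
holomorphic at $z$ and satisfy $\nu_z(v)\le c$. By equivariance it does not
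depend on the lift of $z$. Using the Euclidean norm on $\C^{p+1}$, define
\[ \Psi(z)=\max_c\bigl(\log\|q(z)|_{F_c(z)}\|-tc\bigr). \]
If $\nu$ is diagonal in a holomorphic basis $w$ with values $h_i$, then
\begin{equation}\label{eq:patch}
 \Bigl|\Psi-\max_i\bigl(\log|q\cdot w_i|-th_i\bigr)\Bigr|
 \le C+\log^+\|w\|+\log^+\|w^{-1}\| .
\end{equation}
The maximum in \eqref{eq:patch} is subharmonic.

\emph{Step 1: $\Psi$ is almost subharmonic.} Let $\phi\ge0$ be smooth and
supported at distance at least $\varrho$ from $\Sigma$. Split $\phi$ by a
partition of unity subordinate to the discs of Lemma \ref{lem:cover}, and apply
\eqref{eq:patch} on each disc. This gives
\begin{equation}\label{eq:far}
 \int\Psi\,\Delta\phi\ge-\varrho^{-C}\|\phi\|_{C^2},
\end{equation}
with $C$ independent of $q$ and $t$.

Near a point $a\in\Sigma\setminus\{\zeta\}$ the values of $\nu$ are bounded. So
$|\Psi-\log\|q\||\le Cn$ there, and $\log\|q\|$ is subharmonic. Let $w$ be a local
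coordinate at $a$. Take a cutoff function $\xi=\xi_0(\log|w|/\log\varrho)$ that
equals $1$ for $|w|\le C\varrho$ and $0$ for $|w|\ge\sqrt\varrho$. For any smooth
$\phi\ge0$,
\begin{equation}\label{eq:near}
 \int\Psi\,\Delta(\xi\phi)\ge-Cn\int|\Delta(\xi\phi)|
 \ge-Cn\Bigl(\frac{\|\phi\|_\infty}{\log(1/\varrho)}
 +\sqrt\varrho\,\|\phi\|_{C^2}\Bigr).
\end{equation}
Put $r=1/\log n$, and let $\varrho$ be a small fixed negative power of $n$. Adding
\eqref{eq:far} and \eqref{eq:near}, we get
\begin{equation}\label{eq:almost}
 \int\Psi\,\Delta\phi\ge-\frac{Cn}{\log n}
\end{equation}
whenever $0\le\phi\le C$, $\|\phi\|_{C^2}\le Cr^{-2}$, and $\phi=0$ for $|x|<r/8$.

\emph{Step 2: comparison of two circles.} Put
\[ \Psi^0=\max_i\bigl(\log|q\cdot v_i|-t\sigma_i\log|x|-t\alpha_i\bigr). \]
This function is subharmonic for small $x\ne0$. If two norms are within distance
$\epsilon$, their functions $\Psi$ differ by at most $t\epsilon$. Comparing with
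the model norm, we get $|\Psi-\Psi^0|\le Cnr$ for $|x|\le2r$.

Let $\mu$ be a smooth probability density, radial around a point $x_1$ with
$|x_1|=r$, and supported within distance $r/4$ of $x_1$. Take its Green potential
in $\{|x|>\rho\}\cup\{\infty\}$, extended by zero, and average it over
$\rho\in(r/8,r/4)$ with a smooth weight. The result is a function $\phi\ge0$ with
$\Delta\phi=\mu'-\mu$, where $\mu'$ is a smooth probability density supported in
$r/8\le|x|\le r/4$. By scaling, $\phi$ satisfies the conditions of
\eqref{eq:almost}. The submean inequality at $x_1$ now gives
\begin{equation}\label{eq:circles}
 \sup_{|x|=r}\Psi^0\le\sup_{r/8\le|x|\le r/4}\Psi^0+\frac{Cn}{\log n}.
\end{equation}

\emph{Step 3: coefficients.} Let $\mathcal N=\sup Y_{i,k}r^{e_{i,k}}$, and let
$\mathcal S$ be the maximum of $Y_{i,k}(16/r)^{|e_{i,k}|}$ over the slow indices.
By Cauchy's inequality, $\mathcal N\le\sup_{|x|=r}e^{\Psi^0}$. For
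$r/8\le|x|\le r/4$ we bound $e^{\Psi^0}$ by summing the Laurent series. The slow
terms contribute at most $4\mathcal S$, and the others at most
$2\cdot4^{-\theta}\mathcal N$. By \eqref{eq:circles},
\[ \mathcal N\le e^{Cn/\log n}\bigl(4\mathcal S+2\cdot4^{-\theta}\mathcal N\bigr). \]
Since $n/\log n=o(\theta)$, this gives $\mathcal N\le e^\theta\mathcal S$ for
large $n$. Finally, $\log(16/r)\le2L$, and \eqref{eq:mp} follows.
\end{proof}

\subsection{Rectangular matrices}
Let $H_{m,M}$ be the $M\times pm$ matrix $(f_{j,k+l}(\zeta))$, with $1\le k\le M$
and $0\le l<m$. Thus $\tau_n=\det H_{n,pn}$. We write $\vol$ for the product of
the singular values of a matrix.

\begin{proposition}\label{prop:rect}
For large $n$, the singular values of $H_{m,pm+s}$ $(m\le n)$ and of $H_{n,pn-s}$
lie between $e^{-CnL}$ and $e^{Cn}$. Moreover,
\begin{equation}\label{eq:vol}
 \log\vol H_{n,pn\pm s}=n^2\Phi(\zeta)+o(n^2).
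\end{equation}
\end{proposition}

\begin{proof}
Let $D_m=\C^{pm}$ be the space of rows $(q_1,\ldots,q_p)$ of polynomials in $1/x$
of degree less than $m$. Complete such a row by the polynomial $q_0$ in $1/x$ for
which
\[ q\cdot\bff=\sum_{k\ge1}c_kx^k . \]
Then $H_{m,M}\,q=(c_1,\ldots,c_M)$. For $i\ge1$, the function $q\cdot v_i$ does not
involve $q_0$. The passage from $(q_1,\ldots,q_p)$ to the coefficients $y_{i,-l}$
($i\ge1$, $0\le l<m$) is block triangular, with determinant $1$ on the diagonal
blocks. This map and its inverse have norm at most $C^n$.

\emph{Singular values.} The upper bound is clear. Apply Lemma \ref{lem:mp} to
$q\in D_m$ with $t=m+\theta$. The only slow coefficients that can be non-zero are
the $c_k$ with $k<pm+s$. Hence $\|q\|\le e^{CnL}\|H_{m,pm+s}q\|$.

Next let $P$ be a polynomial in $1/x$ of degree less than $pn-s$. Take
$u=(P,Q_1,\ldots,Q_p)^T$ with $Pf_j-Q_j=O(x)$, and $t=n-\theta$. We have
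$v_0^*\cdot u=P$, and none of its coefficients is slow. The other $v_i^*\cdot u$
are combinations of the $Pf_j-Q_j$ with holomorphic factors. Their slow
coefficients are those of $x^l$ with $l<n$. The coefficients of $x,\ldots,x^n$ in
the $Pf_j$ are the entries of $H_{n,pn-s}^TP$. Hence
$\|P\|\le e^{CnL}\|H_{n,pn-s}^TP\|$.

\emph{A recursion for the volume.} Put $J_0=n(\log n)^{-1/3}$. Let $m'=m+J\le n$
with $J\le J_0$, and put $H=H_{m',pm'+s}$. We claim that
\begin{equation}\label{eq:rec}
 \log\vol H-\log\vol H_{m,pm+s}=(p+1)Jm\,\alpha_0+O(J_0^2L+snL).
\end{equation}
Let $Z$ be the space of $q\in D_{m'}$ with $c_1=\cdots=c_{pm+s}=0$. Then
$Z\cap D_m=0$ and $pJ-s\le\dim Z\le pJ$. On $Z$ consider the two seminorms
\[ \max_{i\ge1,\ m\le l<m'}|y_{i,-l}|\,e^{-m\alpha_i},\qquad
   \max_{pm+s<k\le pm'+s}|c_k|\,e^{-m\alpha_0}. \]
Lemma \ref{lem:mp} with $t=m+\theta$ bounds the second by $e^{CJ_0L}$ times the
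first. With $t=m'+\theta$ it bounds the first by $e^{CJ_0L}$ times the second.

The subspace $D_m\oplus Z$ has codimension at most $s$ in $D_{m'}$. By the
interlacing of singular values, restricting $H$ to it changes $\log\vol H$ by
$O(snL)$. Take an orthonormal basis of $D_m$, and a basis of $Z$ that is
orthonormal in $D_{m'}/D_m$. Together they span a parallelepiped of volume $1$.
In this basis the restriction is
\[ \begin{pmatrix}H_{m,pm+s}&0\\ H'&H''\end{pmatrix}, \]
where $H''$ has $pJ$ rows and rank $\dim Z$. Let $\Pi$ be the orthogonal projection
onto the complement of the range of $H''$. It has rank at most $s$. The volume of
the restriction is
\[ \vol H''\cdot\det\bigl(H_{m,pm+s}^*H_{m,pm+s}+H'^*\Pi H'\bigr)^{1/2}
   =\vol H''\cdot\vol H_{m,pm+s}\cdot e^{O(snL)} . \]

The map from $D_{m'}/D_m$ to the numbers $y_{i,-l}e^{-m\alpha_i}$ ($i\ge1$,
$m\le l<m'$) has singular values $e^{O(n)}$. Its determinant has modulus
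$\exp(-Jm\sum_{i\ge1}\alpha_i)=e^{Jm\alpha_0}$. So its volume on the image of $Z$
is $e^{Jm\alpha_0+O(sn)}$. The comparison of the two seminorms then gives
\[ \log\vol H''=m\alpha_0\dim Z+Jm\alpha_0+O(J_0^2L+sn). \]
This proves \eqref{eq:rec}.

Sum \eqref{eq:rec} over $O((\log n)^{1/3})$ blocks that cover $[0,n]$. The main
terms add up to $\frac{p+1}2\alpha_0n^2+o(n^2)$. The errors add up to
$O(n^2L(\log n)^{-1/3})$. This is \eqref{eq:vol} with the plus sign. The case of
the minus sign follows by interlacing, because deleting $2s$ rows changes
$\log\vol$ by $O(snL)$.
\end{proof}

Since $\tau_n$ is a maximal minor of $H_{n,pn+s}$, we obtain
\begin{equation}\label{eq:upper}
 \limsup_{n\to\infty}\frac1{n^2}\log|\tau_n(\zeta)|\le\Phi(\zeta)
 \qquad\text{for every }\zeta .
\end{equation}

\subsection{From rectangular to square matrices. Proof of Theorem \ref{thm:main}}
Fix $\zeta_0$ and a small disc $D$ centered at it. We shall prove that
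\begin{equation}\label{eq:lower}
 \liminf_{n\to\infty}\frac1{n^2}\mean_D\log|\tau_n|
 \ \ge\ 2\Phi(\zeta_0)-\mean_D\Phi .
\end{equation}

For holomorphic functions $G_1,\ldots,G_M$, let $\cW(G_1,\ldots,G_M)(\zeta)$ be the
determinant of their Taylor coefficients at $\zeta$ of orders $n,\ldots,n+M-1$.
This is the Wronskian of $1,z,\ldots,z^{n-1},G_1,\ldots,G_M$, divided by
$0!\,1!\cdots(n+M-1)!$. To a row $q\in D_n$ at $\zeta_0$ we attach the function
\[ G_q=(z-\zeta_0)^{n-1}\sum_{j=1}^pq_jf_j . \]
Its Taylor coefficients at $\zeta$ of orders $n,\ldots,n+M-1$ are the entries of
$H_{n,M}(\zeta)Tq$. Here $T$ is the matrix that re-expands polynomials around
$\zeta$. It has determinant $1$, and $\|T^{\pm1}\|\le C^n$.

\emph{Step 1: three families of functions.} Choose an orthonormal basis of $D_n$
whose last $s$ vectors span the kernel of $H_{n,pn-s}(\zeta_0)$. Let $\mathcal G$
be the family of the functions $G_q$ for the first $pn-s$ vectors. Let $I_1$ be
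the family for the last $s$ vectors. Let $I_2$ consist of the $s$ polynomials
\[ \sum_{k=1}^{pn+s}b_k(z-\zeta_0)^{n-1+k}, \]
where $b$ runs through an orthonormal basis of the orthogonal complement of the
range of $H_{n,pn+s}(\zeta_0)$. For $I\subset I_1\cup I_2$ put
\[ \cW_I=\cW(\mathcal G\cup I),\qquad w(I)=\mean_D\log|\cW_I| . \]
By construction, $|\cW_{I_1}|=|\tau_n|$ and
\[ |\cW_\emptyset(\zeta_0)|=\vol H_{n,pn-s}(\zeta_0),\qquad
   |\cW_{I_1\cup I_2}(\zeta_0)|=\vol H_{n,pn+s}(\zeta_0). \]
In particular all these functions are linearly independent modulo polynomials of
degree less than $n$. So no $\cW_I$ vanishes identically. By \eqref{eq:vol} and the
submean inequality,
\begin{equation}\label{eq:ends}
 w(\emptyset)+w(I_1\cup I_2)\ge2n^2\Phi(\zeta_0)-o(n^2).
\end{equation}

All entries of these determinants are at most $C^n$ on the disc $2D$. Hence
$\log|\cW_I|\le(C_0-1)n^2$ there, for some $C_0$. The determinant
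$\cW_{I_2}(\zeta)$ has $pn-s$ columns of the form $H_{n,pn}(\zeta)Tq$ with
orthonormal $q$, and $s$ other columns. Therefore
\[ |\cW_{I_2}(\zeta)|\le C^{sn}\,\|\textstyle\bigwedge^{pn-s}T\|\,
   \|\bigwedge^{pn-s}H_{n,pn}(\zeta)\| . \]
The first norm is at most $\|T^{-1}\|^s$. By Proposition \ref{prop:rect} at the
point $\zeta$, the second is at most $\exp(n^2\Phi(\zeta)+o(n^2))$. Fatou's lemma
gives
\begin{equation}\label{eq:compl}
 w(I_2)\le n^2\mean_D\Phi+o(n^2).
\end{equation}

\emph{Step 2: the function $w$ is almost submodular.} Let $a,b\notin I$. Jacobi's
identity for Wronskians, in which the factorials only help, gives
\[ |\cW_I\,\cW_{I\cup\{a,b\}}|\le|\cW_{I\cup\{a\}}\cW_{I\cup\{b\}}|\,
 \Bigl|\frac{\cW'_{I\cup\{a\}}}{\cW_{I\cup\{a\}}}
      -\frac{\cW'_{I\cup\{b\}}}{\cW_{I\cup\{b\}}}\Bigr| . \]
Put $\Lambda=\max_I\,(C_0n^2-w(I))$. This number is finite and at least $n^2$.

A non-positive subharmonic function $u$ on $2D$ satisfies
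$\mean_D|\nabla u|\le C_D\mean_D|u|$. This follows from the Riesz decomposition,
since $\mean_D|u|$ controls the $L^1$ norm and the Riesz mass of $u$ on compact
subsets of $2D$. Taking $u=\log|\cW_I|-C_0n^2$, we get
$\mean_D|\cW_I'/\cW_I|\le C\Lambda$ for all $I$. Jensen's inequality now gives
\[ w(I)+w(I\cup\{a,b\})\le w(I\cup\{a\})+w(I\cup\{b\})+\log(C\Lambda). \]
Take any subset $I$ of $I_1\cup I_2$, with complement $I^c$. Add the elements of $I$
and of $I^c$ one at a time, and sum the resulting $|I|\,|I^c|\le s^2$ inequalities.
The sum telescopes to
\begin{equation}\label{eq:sub}
 w(\emptyset)+w(I_1\cup I_2)\le w(I)+w(I^c)+s^2\log(C\Lambda).
\end{equation}

Use \eqref{eq:sub} first for the set $I$ that attains the maximum in $\Lambda$.
With \eqref{eq:ends} this gives $\Lambda\le Cn^2+s^2\log(C\Lambda)$. So
$\Lambda\le n^3$ for large $n$, and the last term of \eqref{eq:sub} is
$O(s^2\log n)=o(n^2)$. Now take $I=I_1$ in \eqref{eq:sub}, and use \eqref{eq:ends}
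and \eqref{eq:compl}. This proves \eqref{eq:lower}.

\emph{Step 3: passage to the limit.} The subharmonic functions
$n^{-2}\log|\tau_n|$ are locally uniformly bounded above. By \eqref{eq:lower}, no
subsequence tends to $-\infty$. So every subsequence has a further subsequence
that converges in $L^1_{\rm loc}$ to a subharmonic function $u$. By
\eqref{eq:upper}, $u\le\Phi$ almost everywhere. Since $\Phi$ is continuous, this
holds everywhere. Shrinking $D$ to its center in \eqref{eq:lower}, we get
$u(\zeta_0)\ge\Phi(\zeta_0)$. Hence $u=\Phi$, which proves \eqref{eq:main1}.

Applying $\Delta/2\pi$ to \eqref{eq:main1} and using Theorem \ref{thm:var}, we
obtain \eqref{eq:main2}. The last two assertions of the theorem follow, because
$B$ is continuous and is positive exactly where $g\ge1$. \qed

\subsection{Proof of Corollary \ref{cor:logs}}\label{sec:4.4}
Write $\mathbf a=(a_1,b_1,a_2,b_2)$. After an inversion the two functions become
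$f_j(z)=\log\frac{1-a_jz}{1-b_jz}$, and the point of interpolation is $0$. They form
an admissible system. Let $\mathbf a_\zeta$ be the quadruple obtained by applying
$a\mapsto a/(1-a\zeta)$ to each entry of $\mathbf a$. Up to an additive constant,
$f_j(\zeta+x)$ is the function of $x$ that belongs to $\mathbf a_\zeta$. Therefore
\[ \tau_n(\zeta)=T_n(\mathbf a_\zeta). \]
The curves $\zeta\mapsto\mathbf a_\zeta$ are the orbits of the holomorphic vector
field $\dot a=a^2$. It has no zeros on the set of quadruples of distinct points,
so the orbits foliate this set.

The plurisubharmonic functions $n^{-2}\log|T_n|$ are locally uniformly bounded
above. By Theorem \ref{thm:main}, they converge in $L^1_{\rm loc}$ along every
orbit to a finite limit. So they form a relatively compact family in
$L^1_{\rm loc}$. By Fubini's theorem, every limit point agrees with the orbitwise
limit on almost every orbit. Hence the sequence converges. The convergence of the
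currents follows from the Poincar\'e-Lelong formula. The last assertion is Theorem
\ref{thm:main} along the orbit of the given configuration. \qed

\section{Conclusion}
For any number of functions, with branch points in any position, we have obtained
\begin{enumerate}
\item the \textbf{exact growth} $e^{n^2\Phi}$ of the \HP\ determinants, in the
sense of $L^1_{\rm loc}$ convergence;
\item the \textbf{regularity} $\Phi\in C^2$ through all changes of genus, with the
equation $\Delta\Phi=2\pi(p+1)^2B$;
\item the \textbf{limiting distribution of the non-normal points}, whose density
is the Bergman kernel $B$ of the moving Nuttall surface.
\end{enumerate}
The division into genus $0$ and positive genus, which organizes the analysis in
\cite{AKV}, can therefore be read off from the zeros of the determinants.

Two limitations remain. The growth condition (a) was used only to get the rate
$n/\log n$ in \eqref{eq:almost}, and we do not know whether Theorem
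\ref{thm:main} holds without it. Where the genus is $0$ we have shown that the
number of zeros is $o(n^2)$. We do not claim that there are none.

\end{document}
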